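\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Yau's cubic Weingarten problem at the sharp regularity]
{Yau's cubic Weingarten problem at the sharp regularity,\\
and rotational symmetry at hyperbolic umbilics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yau asked whether a closed surface in $\R^3$ whose principal curvatures
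satisfy $\kappa_2=c\kappa_1^3$ in some order is an ellipsoid of
revolution. The answer was known to be negative for $C^2$ surfaces and
positive for $C^4$ surfaces. We find the exact threshold. The answer is
positive if the second derivatives have modulus of continuity
$o(r^{1/2})$, in particular in the classes $C^3$ and $C^{2,\alpha}$ with
$\alpha>1/2$. It is negative in $C^{2,1/2}$. The main step is a local
theorem for an arbitrary $C^2$ relation $\kappa_2=f(\kappa_1)$: at the
same regularity, a surface is rotationally symmetric near every umbilic
at which $f'$ is positive and different from $1$. This also gives a
version of Voss's theorem on Weingarten spheres without analyticity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
The principal curvatures of an ellipsoid of revolution with equatorial
semiaxis $a_e$ and axial semiaxis $b_e$ satisfy
\begin{equation}\label{eq:cubic}
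 (\kappa_1-c\kappa_2^3)(\kappa_2-c\kappa_1^3)=0
\end{equation}
with $c=a_e^4/b_e^2$. Yau \cite[Problem 58]{Yau} asked whether this
relation characterizes such ellipsoids among closed surfaces (compact,
without boundary). The following was known.
\begin{itemize}
\item The answer is yes for real analytic surfaces
(K\"uhnel--Steller \cite{KS}, Simon \cite{Simon}). Indeed, by a theorem
of Voss \cite{Voss}, every analytic Weingarten sphere is rotational.
\item The answer is no for $C^2$ surfaces
(Fern\'andez--Mira \cite[Theorem 8.1]{FM}).
\item The answer is yes for $C^4$ surfaces (Cheng \cite{Cheng}).
\end{itemize}
To our knowledge, Cheng's theorem is the best positive result so far. Its
proof starts from the quartic Taylor term at an umbilic. Both the $C^3$
case and the optimal regularity are left open in \cite{Cheng}. We settle
both questions.

\subsection*{New results}
A function is of class $c^{1/2}$ if, on each compact set, its modulus of
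continuity is $o(r^{1/2})$ as $r\to0$. An immersion of a smooth surface is
of class $c^{2,1/2}$ if it is $C^2$ and its second derivatives in charts
are $c^{1/2}$. Locally,
\[
 C^3\subset C^{2,\alpha}\subset c^{2,1/2}\subset C^{2,1/2}
 \qquad(1/2<\alpha\le1).
\]

\begin{mainthm}\label{thm:A}
Let $X:M\to\R^3$ be a $c^{2,1/2}$ immersion of a closed connected surface
satisfying \eqref{eq:cubic} for a constant $c\in\R$. Then $c>0$, and $X$
is an embedding onto an ellipsoid of revolution, possibly a round sphere,
with $b_e=a_e^2/\sqrt c$. For every $c>0$, the conclusion fails if
$c^{2,1/2}$ is replaced by $C^{2,1/2}$.
\end{mainthm}

Most of the proof applies to general relations. Let $I$ be an open
interval, and let $f\in C^2(I)$ satisfy $f'(s)>0$ whenever $f(s)\ne s$.
An \emph{$f$-surface} is a $c^{2,1/2}$ immersion $X:M\to\R^3$ of an
oriented surface without boundary whose principal curvatures at each
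point are $t$ and $f(t)$ for some $t\in I$. Since $f'\ge0$ on $I$, the
number $t$ is a $C^2$ function of the mean curvature. Thus $t$ is a
$c^{1/2}$ function on $M$. We write $N$ for the unit normal, $A=-dN$ for
the shape operator, $g$ for the induced metric, and $K=tf(t)$.

\begin{mainthm}\label{thm:B}
Let $p$ be an umbilic of an $f$-surface, with $t(p)=\lambda$ and
$\sigma:=f'(\lambda)>1$. Write the surface near $p$ as a graph $u$ over
its tangent plane, and let $u_\lambda$ be the graph of the tangent sphere
or plane of curvature $\lambda$. Then one of the following holds near $p$.
\begin{enumerate}
\item[(i)] $u=u_\lambda$.
\item[(ii)] The umbilic $p$ is isolated, $u$ depends only on the distance
$r$ to the normal line at $p$, and $t$ is the principal curvature along
the parallels. Moreover, $u-u_\lambda=(c_0+o(1))r^{\sigma+1}$ with
$c_0\ne0$.
\end{enumerate}
In case {\rm(ii)}, if $X$ is $C^k$ for an integer $k\ge\sigma+1$, then
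$\sigma$ is an odd integer.
\end{mainthm}

The case $0<f'(\lambda)<1$ follows on replacing $f$ by its local inverse.

\begin{mainthm}\label{thm:C}
A closed connected $f$-surface with an umbilic at which $f'(t)>1$ is
either a round sphere or an immersed sphere of revolution whose only
umbilics are its two poles. Consequently, if $f'>0$ on $I$ and $f'\ne1$ at
every fixed point of $f$, then every closed connected $f$-surface of genus
different from one is a sphere of revolution.
\end{mainthm}

Cheng \cite{Cheng} proved the local symmetry in Theorem~\ref{thm:B} for
$f(t)=t^3$ and $C^4$ surfaces. He also extended Hopf's restriction on
umbilic slopes \cite{Hopf} from analytic to $C^\infty$ surfaces. That
result needs no Weingarten relation, but it shows only that the leading
Taylor term is radial. Theorem~\ref{thm:B} assumes a relation and gives
exact symmetry, for every real $\sigma>1$, at a regularity independent of
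$\sigma$. Theorem~\ref{thm:C} removes analyticity from Voss's theorem for
these relations; the question of a smooth version of that theorem is
mentioned in \cite{GK}. We claim sharpness of the regularity only for
Theorem~\ref{thm:A}, and we do not classify the $C^{2,1/2}$ solutions of
\eqref{eq:cubic}.

\subsection*{Method and credits}
The symmetry proof uses no Taylor expansion of the surface at the umbilic.
Principal coordinates give the nonumbilic set a flat metric of finite
area. In these coordinates the Gauss equation is the $p$-system of gas
dynamics with a source term. Its Riemann invariants prevent one family of
curvature lines from reaching the umbilics in finite flat time. Finite
area then forces these lines to close up around the umbilic, and an energy
estimate shows that they are circles. At the flat points of a cubic
surface, a similar argument applies to the other family and produces the
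exponent $1/2$.

Principal coordinates on smooth Weingarten surfaces are classical. For the
cubic relation, the wave equation, uniqueness on nonumbilic cylinders, and
quasiregularity near an umbilic are used in \cite{Cheng}. We also use the
commutator estimate of Constantin--E--Titi \cite{CET}, the relative energy
method of Dafermos and DiPerna \cite{Daf,DiP}, and a first-return argument
familiar from quadratic differentials \cite{Strebel}. The versions we need
are proved below.

We quote the following facts about planar maps. A $C^1$ map $G$ of a plane
domain is \emph{$\cK$-quasiregular} if $\|DG\|_{\rm op}^2\le\cK\det DG$.
If such a map is nonconstant, then $\det DG>0$ almost everywhere, and off a
discrete set $G$ is locally a $\cK$-quasiconformal homeomorphism
\cite{AIM}. By Astala's theorem \cite{Astala}, the Jacobian of a
$\cK$-quasiconformal map is in $L^q_{\rm loc}$ for $q<\cK/(\cK-1)$.
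Applying this to the local inverses of $G$ and changing variables gives
\begin{equation}\label{eq:astala}
 (\det DG)^{-s}\in L^1_{\rm loc}\ \text{ off a discrete set},
 \qquad 0<s<\frac1{\cK-1}.
\end{equation}

We write $\phi_1\asymp\phi_2$ if $\phi_1/\phi_2$ lies between two positive
constants.

\section{The structure equations}\label{sec:structure}

A subscript $\eps$ denotes convolution with a standard mollifier
$\chi_\eps$.

\begin{lemma}\label{lem:comm}
Let $\phi$ be a vector-valued $c^{1/2}$ function on a plane domain, and
let $F$ be $C^2$ near its range. Then, locally uniformly,
\[
 \phi_\eps-\phi=o(\eps^{1/2}),\qquad D\phi_\eps=o(\eps^{-1/2}),\qquad
 D[F(\phi)_\eps]-D[F(\phi_\eps)]=o(1).
\]
\end{lemma}

\begin{proof}
The first two estimates follow from $\int\chi_\eps=1$, $\int D\chi_\eps=0$
and $\int|D\chi_\eps|\le C/\eps$. For $|z'-z|\le\eps$, Taylor's formula
gives
\[
 F(\phi(z'))=F(\phi_\eps(z))
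 +DF(\phi_\eps(z))\bigl(\phi(z')-\phi_\eps(z)\bigr)+o(\eps).
\]
Integrating against $D\chi_\eps(z-z')\,dz'$ gives the third.
\end{proof}

On each component of $\{t\in I:f(t)\ne t\}$, fix functions $m>0$, $n$,
$a$, $S$, $U$, $P$, $R$ of $t$ satisfying
\begin{equation}\label{eq:defs}
\begin{gathered}
 \frac{m'}m=\frac1{f-t},\qquad n=\frac1{m|f-t|},\qquad
 a=\sqrt{f'}\,\frac nm,\qquad S=\frac{tf}{|f-t|},\\
 U'=\frac{m'}n,\qquad P'=\frac{n'}m,\qquad R'=aU'.
\end{gathered}
\end{equation}
Then $n'/n=-f'/(f-t)$ and $U'=m^2\operatorname{sign}(f-t)\ne0$. We may
therefore regard all these quantities as functions of $U$. The function
$P$ is $C^2$, and
\[
 \frac{dP}{dU}=-a^2,\qquad \frac{dR}{dU}=a>0 .
\]

Let $M^*$ be the nonumbilic set of an $f$-surface. Composing with $t$, we
view the quantities \eqref{eq:defs} as functions on $M^*$. Locally on
$M^*$, let $(e_1,e_2)$ be a positively oriented orthonormal frame with
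$Ae_1=te_1$ and $Ae_2=f(t)e_2$, and let $(\theta_1,\theta_2)$ be its dual.
This frame is continuous and unique up to a common sign.

A \emph{reference frame} is any positively oriented orthonormal tangent
frame $(E_1,E_2)$ of class $C^1$. One exists on each noncompact connected
open subset of $M$, since such an oriented surface is parallelizable. Its
connection form $\omega_0=dE_1\cdot E_2$ is continuous. We define a
continuous angle $v$, locally on $M^*$, by $E_1=\cos v\,e_1+\sin v\,e_2$.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] Locally on $M^*$ there are $C^1$ coordinates with
$dx=\theta_1/m$ and $dy=\theta_2/n$. Thus
\begin{equation}\label{eq:metric}
 g=m^2dx^2+n^2dy^2,\qquad dx\wedge dy=|f(t)-t|\,\theta_1\wedge\theta_2 .
\end{equation}
\item[(b)] In these coordinates, in the sense of distributions,
\begin{gather}
 dv=\omega_0+U_y\,dx-P_x\,dy,\label{eq:dv}\\
 d\omega_0=-K\,\theta_1\wedge\theta_2=-S\,dx\wedge dy,\label{eq:gauss}\\
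 U_{yy}+P_{xx}=-S.\label{eq:wave}
\end{gather}
\item[(c)] Along every $C^1$ curve with $dx=\pm a\,dy$, the increment of
$v\mp R$ equals the integral of $\omega_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mollify $X$ in a small smooth chart contained in $M^*$. A superscript
$\eps$ denotes a quantity belonging to the smooth immersion $X_\eps$, and
$t^\eps=\kappa_1^\eps$ is its principal curvature close to $t$.

Near a nonumbilic value of $j=(DX,D^2X)$, the principal curvatures and
frames are smooth functions of $j$. By Lemma~\ref{lem:comm}, those of
$X_\eps$ differ from those of $X$ by $o(\eps^{1/2})$, and their
derivatives are $o(\eps^{-1/2})$. Hence, in a product with one
differentiated factor, the other factors may be evaluated on either surface
at the cost of an error $o(1)$. Apply Lemma~\ref{lem:comm} to
$F(j)=\kappa_2-f(\kappa_1)$, which vanishes on $X$. It gives
$d\kappa_2^\eps=f'(t)\,dt^\eps+o(1)$.

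On a smooth surface the form $\omega=de_1\cdot e_2$ satisfies the
structure and Codazzi equations
\[
 d\theta_1=\omega\wedge\theta_2,\qquad d\theta_2=\theta_1\wedge\omega,
 \qquad
 (\kappa_1-\kappa_2)\omega=(e_2\kappa_1)\theta_1+(e_1\kappa_2)\theta_2 .
\]
For $X_\eps$ the last equation becomes
\begin{equation}\label{eq:omegaeps}
 \omega^\eps=-\frac{m'}m(e_2t^\eps)\,\theta_1
 +\frac{n'}n(e_1t^\eps)\,\theta_2+o(1).
\end{equation}
The first two then give $d\bigl(\theta_1^\eps/m(t^\eps)\bigr)=o(1)$ and
$d\bigl(\theta_2^\eps/n(t^\eps)\bigr)=o(1)$. So the continuous forms
$\theta_1/m$ and $\theta_2/n$ are weakly closed and have $C^1$ primitives.
This proves (a).

Changing the reference frame adds the differential of the same $C^1$ angle
to $dv$ and to $\omega_0$. For (b) we may therefore use the Gram--Schmidt
frame of the chart. Then $\omega_0^\eps\to\omega_0$ and $v^\eps\to v$
locally uniformly. The Gauss equation of $X_\eps$ passes to the limit and
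gives \eqref{eq:gauss}. Since $\partial_x=me_1$ and $\partial_y=ne_2$,
equation \eqref{eq:omegaeps} reads
\[
 \omega_0^\eps-dv^\eps=\omega^\eps
 =-\partial_y[U(t^\eps)]\,dx+\partial_x[P(t^\eps)]\,dy+o(1).
\]
Its limit is \eqref{eq:dv}. Exterior differentiation gives
\eqref{eq:wave}.

For (c), note that $U$ is $c^{1/2}$ in the coordinates $(x,y)$. Mollify
\eqref{eq:dv} in these coordinates. Lemma~\ref{lem:comm} gives
\[
 dv_\eps=\omega_0+(U_\eps)_y\,dx+a^2(U_\eps)_x\,dy+o(1),\qquad
 d[R(U_\eps)]=a\,dU_\eps+o(1).
\]
When $dx=\pm a\,dy$, the two terms containing $U_\eps$ in the first
formula add up to $\pm a\,dU_\eps$. Integrate along the curve and let
$\eps\to0$.
\end{proof}

The curves in (c) are the \emph{characteristics}. They exist by Peano's
theorem, and we never need their uniqueness. We will use Stokes' formula
for continuous one-forms with continuous distributional differential. It
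follows from the smooth case by mollification.

\section{The flat metric}\label{sec:flat}

The charts of Lemma~\ref{lem:structure} have transition maps
$z\mapsto\pm z+\text{const}$. They define the \emph{flat metric}
$dx^2+dy^2$ on $M^*$. By \eqref{eq:metric}, the part of $M^*$ lying in a
compact subset of $M$ has finite flat area.

A \emph{horizontal leaf} is a flat geodesic tangent to $e_1$, and a
\emph{vertical leaf} is one tangent to $e_2$. Leaves are parametrized by
flat arclength, which we call time. A leaf continues as long as it stays
in a compact subset of $M^*$, and it depends continuously on its initial
point and direction. A \emph{flat map} is a map from a plane domain to
$M^*$ that is locally the inverse of a chart. It is determined by its germ
at one point. To \emph{slide} a set horizontally is to move its points
along their horizontal leaves, with a continuous choice of direction. In
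charts, sliding by a fixed time is a translation.

The next two lemmas concern only this flat structure. They also hold with
the horizontal and vertical directions exchanged.

\begin{lemma}\label{lem:cone}
Suppose that a horizontal leaf $\gamma:[0,L)\to M^*$, with $L<\infty$,
does not extend to time $L$. Then there are $\delta,\eta>0$ and a flat map
$\Phi$, defined on a convex open set containing
\[
 \Delta=\{-\delta\le x<0,\ |y|\le\eta|x|\},
\]
such that $\Phi(z)$ leaves every compact subset of $M^*$ as $z\to0$ in
$\Delta$. One can arrange that every point of $\Phi(\Delta)$ is joined to
a prescribed neighborhood of $\gamma(0)$ by a horizontal arc of flat
length at most $L$.
\end{lemma}

\begin{proof}
The exponential map of the flat metric at $\gamma(0)$ is a flat map on its
open, star-shaped domain $\Omega\subset\R^2$, and $(L,0)\notin\Omega$.
Choose a small $b>0$ such that $\Omega$ contains the closed disc of radius
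$b$ about $0$. Let $h\in(b,L]$ be the least number for which the closed
triangle with vertices $(0,\pm b)$ and $(h,0)$ is not contained in
$\Omega$. The interior of this triangle lies in $\Omega$. Its boundary
contains a point $z_0=(x_0,y_0)\notin\Omega$, and $x_0>0$. For
$\eta=b/(2h)$ and $\delta<x_0$, the set $z_0+\Delta$ lies in the interior.

Suppose that $\exp z_j$ stayed in a compact subset of $M^*$ for interior
points $z_j\to z_0$. There are chart discs of a fixed radius about the
points $\exp z_j$. One of them would continue $\exp$ from the open triangle
to a neighborhood of $z_0$. The geodesic $s\mapsto\exp(sz_0)$ would then
extend to $s=1$, contrary to $z_0\notin\Omega$. So
$\Phi(z)=\exp(z_0+z)$ has the first property. The second holds when $b$ is
small.
\end{proof}

\begin{lemma}\label{lem:cylinder}
Let $T\subset M^*$ be nonempty, open, connected, noncompact, and of finite
flat area. Suppose that the horizontal leaf through each point of $T$
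exists for all time and stays in $T$. Then a flat map induces an isometry
\[
 (\R/\ell\Z)\times(0,b)\longrightarrow T,\qquad 0<\ell,b<\infty .
\]
\end{lemma}

\begin{proof}
Take a vertical leaf $J\to T$ that is maximal in $T$. Sliding it gives a
flat map $\Phi:\R\times J\to T$. Each line $\{x\}\times J$ parametrizes a
maximal vertical leaf of $T$, because a longer one could be slid back.
Thus the image of $\Phi$ contains both leaves of $T$ through each of its
points. Its complement in $T$ has the same property. Both sets are
therefore open, and $\Phi$ is onto.

Suppose that $\Phi(z)=\Phi(z')$. Then $\Phi\circ\iota=\Phi$ near $z$ for a
map $\iota=\pm\mathrm{id}+\text{const}$ with $\iota(z)=z'$. By maximality
of the vertical leaves, $\iota$ preserves $\R\times J$. Hence
$\Phi\circ\iota=\Phi$ everywhere. If the sign were negative, $\Phi$ would
not be locally injective at $(z+z')/2$. So $T$ is the quotient of
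$\R\times J$ by a discrete group of translations. The group has rank at
most one, since $T$ is noncompact. Finite area now forces $J$ to be
bounded and the group to be generated by a nonzero horizontal translation.
\end{proof}

\section{Energy on a cylinder}\label{sec:energy}

Let $T=(\R/\ell\Z)\times(0,b)\subset M^*$ be a cylinder as in
Lemma~\ref{lem:cylinder}. For a function $\phi$ periodic in $x$, let
$\av\phi$ be its mean in $x$ and put $\|\phi\|^2=\av{\phi^2}$. Let
$\cJ\phi$ be the $x$-primitive of $\phi-\av\phi$ with mean zero. Then
$\|\cJ\phi\|\le C\|\phi-\phi_0\|$ for every $\phi_0$ independent of $x$.
Put
\[
 \bar U=\av U,\qquad w=U-\bar U .
\]

Fix a reference frame on $T$. On the universal cover,
$v(x+\ell,y)=v(x,y)+k\ell$ for a constant $k$. By \eqref{eq:dv},
$v_x=\omega_0(\partial_x)+U_y$. Hence $\bar U$ is $C^1$ and
\begin{equation}\label{eq:mean}
 \bar U'=k-\av{\omega_0(\partial_x)} .
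\end{equation}
The function
\begin{equation}\label{eq:psi}
 \psi=v-kx-\av{v-kx}-\cJ\bigl(\omega_0(\partial_x)\bigr)
\end{equation}
is continuous and periodic, with mean zero. In distributions it satisfies
\begin{equation}\label{eq:system}
 \psi_x=w_y,\qquad \psi_y=-P_x-\cJ S .
\end{equation}
The first equation follows from the formula for $v_x$. The two sides of
the second have mean zero, and they have the same $x$-derivative by
\eqref{eq:wave}.

Choose $\Pi(U)$ with $\Pi'=-P$, so that $\Pi''=a^2>0$. Define
\[
 \cE(y)=\tfrac12\|\psi\|^2+\av{\Pi(U)-\Pi(\bar U)},\qquad
 \cV(y)=\av{\psi\,\cJ U}.
\]

\begin{lemma}\label{lem:identities}
The functions $\cE$ and $\cV$ are $C^1$, and
\begin{align}
 \cE'&=-\bar U'\,\av{P(U)-P(\bar U)}-\av{\psi\,\cJ S},\label{eq:E}\\
 \cV'&=\|\psi\|^2+\av{(P(U)-P(\bar U))\,w}-\av{\cJ S\,\cJ U}.\label{eq:V}
\end{align}
\end{lemma}

\begin{proof}
For smooth solutions of \eqref{eq:system} we have
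\[
 \cE'=-\av{\psi P_x}-\av{\psi\,\cJ S}
 -\av{P(U)(w_y+\bar U')}+P(\bar U)\bar U'
\]
and $-\av{\psi P_x}=\av{w_yP(U)}$. This gives \eqref{eq:E}. Likewise,
$(\cJ U)_y=\psi$ and $-\av{P_x\,\cJ U}=\av{P(U)w}$ give \eqref{eq:V}.

In general, mollify in $(x,y)$. The pair $(U_\eps,\psi_\eps)$ satisfies
the first equation of \eqref{eq:system} exactly. By Lemma~\ref{lem:comm},
it satisfies the second, with $P(U_\eps)$ in place of $P$, up to an error
that tends to zero locally uniformly. Also $\av{U_\eps}\to\bar U$ in
$C^1_{\rm loc}$. The right sides of \eqref{eq:E} and \eqref{eq:V} contain
no derivative except $\bar U'$, so both identities pass to the limit.
\end{proof}

\begin{lemma}\label{lem:rotation}
Suppose that $w=0$ for all $y$ in some open interval. Then $w=0$ on $T$,
and $X(x+s,y)=\mathcal R_sX(x,y)$ for a one-parameter group $\mathcal R_s$
of rotations about a fixed axis. If $r$ is the distance to this axis, then
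$m/r$ is a positive constant on $T$.
\end{lemma}

\begin{proof}
On the given interval $\psi=0$ by \eqref{eq:system}, so $\cE=0$ there.
Since $\av w=0$, Taylor's formula and \eqref{eq:E} give
$\cE\asymp\|\psi\|^2+\|w\|^2$ and $|\cE'|\le C\cE$ on each compact
subinterval of $(0,b)$. Thus $\cE\equiv0$, and $U=\bar U(y)$ is $C^1$.

Now \eqref{eq:dv} shows that $v$ is $C^1$. Hence the frame $(e_1,e_2,N)$
is $C^1$, and
\[
 dX=m\,e_1dx+n\,e_2dy,\quad de_1\cdot e_2=-\bar U'dx,\quad
 de_1\cdot N=tm\,dx,\quad de_2\cdot N=f(t)n\,dy .
\]
The coefficients do not depend on $x$. By uniqueness for linear
differential equations along paths, translation of $x$ by $s$ acts on
$(X,e_1,e_2,N)$ as a rigid motion $\mathcal R_s$. These motions form a
nontrivial continuous one-parameter group with
$\mathcal R_\ell=\mathrm{id}$. They are therefore rotations about an axis,
and $m=|X_x|$ is a constant multiple of $r$.
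\end{proof}

\section{Symmetry at an umbilic: proof of Theorem \ref{thm:B}}

Take for $M$ a small open disc $B$ in the tangent plane, centered at
$p=0$, over which the surface is a graph. Fix a reference frame on $B$. We
may assume that $f'(t)\ge1$ on $B$ and that the umbilic set is
$Z=\{t=\lambda\}$. Put
\[
 \mu=|t-\lambda|,\qquad \beta=\frac{\sigma-1}{\sigma+1}\in(0,1).
\]
Since $f$ is $C^2$, we have $1/(f-t)=1/((\sigma-1)(t-\lambda))+O(1)$. So
on either side of $\lambda$,
\begin{equation}\label{eq:m}
 m=(c_1+o(1))\,\mu^{1/(\sigma-1)}\ \text{ with }c_1>0,\qquad
 n\asymp\mu^{-\sigma/(\sigma-1)} .
\end{equation}
Shrink $B$ so that $m\le1\le n$. Normalize $U$ to tend to $0$ as
$t\to\lambda$. Then $U\asymp\mu^{1/\beta}\asymp m/n$. Differentiating
\eqref{eq:defs} gives
\[
 \frac{d^2P}{dU^2}=a^2\frac nm\Bigl(2(1+f')-(f-t)\frac{f''}{f'}\Bigr),
 \qquad \Bigl|\frac{dS}{dt}\Bigr|\le C\mu^{-2},\qquad
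 \Bigl|\frac{dt}{dU}\Bigr|\asymp\frac\mu U .
\]
For $t$ near $\lambda$ it follows that
\begin{equation}\label{eq:asym}
 \frac{dR}{dU}=a\asymp U^{-1},\qquad \frac{d^2P}{dU^2}\asymp U^{-3},
 \qquad \Bigl|\frac{dS}{dU}\Bigr|\le CU^{-1-\beta}.
\end{equation}
In particular, $a\to\infty$ and $R\to-\infty$ as $t\to\lambda$.

Let $G:B\to\R^2$ be the orthogonal projection of $N+\lambda X$ to the
tangent plane at $p$. In graph coordinates, $DG=\lambda\,\mathrm{Id}-A$.
This matrix vanishes on $Z$. Elsewhere its eigenvalues $\lambda-f(t)$ and
$\lambda-t$ have ratio close to $\sigma$. It is self-adjoint for $g$,
which is close to the Euclidean metric. Since $\sigma<2\sigma-1$, we may
shrink $B$ so that
\begin{equation}\label{eq:qr}
 G\text{ is $\cK$-quasiregular with }\cK<2\sigma-1,\qquad
 \det DG\asymp\mu^2 .
\end{equation}
If $G$ is constant, then $A=\lambda\,\mathrm{Id}$, the vector
$N+\lambda X$ is constant, and (i) holds. From now on we assume that $G$
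is nonconstant.

\subsection*{Step 1. Horizontal leaves do not reach $Z$}
\emph{A horizontal leaf that stays in a compact subset of $B$ during a
finite time interval $[0,L)$ extends to time $L$ in $B\setminus Z$.}

Suppose not. Since $m\le1$, the leaf converges to a point of $Z$. Apply
Lemma~\ref{lem:cone} to a short final piece of it. Again because $m\le1$,
we may take $\Phi(\Delta)$ relatively compact in $B$. Then $t\to\lambda$
at the vertex of $\Delta$. Decrease $\delta$ so that $1/a\le\eta$ on
$\Delta$, and choose a continuous branch of $v$ on $\Delta$.

From a point $(x_1,0)\in\Delta$, follow characteristics $dy/dx=\pm1/a$ in
the direction of decreasing $x$. They stay in $\Delta$ and reach the
compact segment $\Delta\cap\{x=-\delta\}$, on which $v$ and $R$ are
bounded. Along them $g=m^2(1+1/f')\,dx^2\le2\,dx^2$, so the integrals of
$\omega_0$ are bounded independently of $x_1$. By
Lemma~\ref{lem:structure}(c), both $v+R$ and $v-R$ are bounded at
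$(x_1,0)$. This contradicts $R(x_1,0)\to-\infty$ as $x_1\to0$.

\subsection*{Step 2. Almost every circle about $p$ misses $Z$}
By \eqref{eq:m} and \eqref{eq:qr}, $1/m\asymp(\det DG)^{-1/(2\sigma-2)}$.
Set $1/m=\infty$ on $Z$. Since $\cK-1<2\sigma-2$, Fubini's theorem and
\eqref{eq:astala} show that $1/m$ is integrable on almost every circle in
$B$ centered at $p$. The flat metric is at most $g/m^2$. So if such a
circle meets $Z$, it contains an arc $\gamma:[0,1)\to B\setminus Z$ of
finite flat length that converges to a point $q\in Z$.

Call $q\in Z$ a \emph{tip} if there is a nonempty open subset of
$B\setminus Z$ from each point of which one of the two vertical half-leaves
converges to $q$. There are only countably many tips, because
$B\setminus Z$ has a countable dense subset and each half-leaf has at most
one limit. Distinct circles are disjoint. It therefore suffices to prove
that the endpoint $q$ of the arc $\gamma$ is a tip.

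Choose $L>0$ such that the closed $g$-ball of radius $5L$ about $q$ is
compact in $B$. By Step 1, horizontal leaves starting within distance $3L$
of $q$ exist for times in $[-2L,2L]$. Continue a chart along $\gamma$. The
coordinates $(x(s),y(s))$ of $\gamma(s)$ converge as $s\to1$, and we take
their limit to be $(0,0)$. Discard an initial part of $\gamma$, so that
$\gamma$ stays within distance $L$ of $q$ and $|x(s)|\le L$. For
$|\xi|\le L$, let $\gamma_\xi(s)$ be obtained by sliding $\gamma(s)$
horizontally by the time $\xi-x(s)$.

We claim that $\gamma_\xi(s)\to q$ as $s\to1$, uniformly in $\xi$. Suppose
that $\gamma_{\xi_j}(s_j)\to q'\notin Z$ with $s_j\to1$. Sliding back, we
find that a subsequence of $\gamma(s_j)$ converges to a point on the
horizontal leaf of $q'$. This is impossible, since $q\in Z$. Thus $m\to0$
uniformly on the horizontal arcs $\{\gamma_\xi(s):|\xi|\le L\}$. Their
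$g$-lengths tend to zero and they contain $\gamma(s)$, which proves the
claim.

The path $\gamma_\xi$ has coordinates $(\xi,y(s))$. So it runs along a
single vertical leaf, with parameter $y(s)$. This parameter never equals
$0$, since otherwise $\gamma_\xi(s)$ would converge to a point of that
leaf. Say $y(s)>0$. Then $y(s)\to0$ only when $s\to1$, so the vertical
leaf converges to $q$ as $y\downarrow0$. For $|\xi|<L$ and $0<y<y(0)$
these leaves fill an open set. Hence $q$ is a tip.

\subsection*{Step 3. Horizontal leaves near $p$ are trapped}
Take a circle about $p$ that misses $Z$. Using finitely many charts,
deform it in $B\setminus Z$ to a closed path made of finitely many
horizontal and vertical segments. This path lies in a finite graph and
winds once about $p$, so some simple cycle $\Gamma$ of the graph surrounds
$p$. Let $D$ be the interior of the Jordan polygon
$\Gamma\subset B\setminus Z$. Let $Y$ be the set of points of
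$D\setminus Z$ whose horizontal leaf meets $\Gamma$. We show that
\begin{equation}\label{eq:Y}
 \overline Y\cap Z=\emptyset .
\end{equation}

From each point $q$ of a closed vertical side of $\Gamma$, draw the
horizontal ray in the inward direction of that side. Let
$\tau(q)\in[0,\infty]$ be the largest value such that the ray lies in $D$
at all times in $(0,\tau(q))$. By Step 1, if $\tau(q)<\infty$, the ray is
on $\Gamma$ at time $\tau(q)$. A horizontal leaf coming from $D$ first
meets $\Gamma$ on a closed vertical side. So every point of $Y$ lies on
one of these rays at a time less than $\tau(q)$.

Call $q$ exceptional if it is a corner of $\Gamma$, or if its ray is at a
corner at time $\tau(q)$. Following leaves backward from the corners shows
that there are finitely many exceptional points. We make two observations.
\begin{itemize}
\item If $q$ is not exceptional and $\tau(q)<\infty$, then its ray joins
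interior points of vertical sides. Hence $\tau$ is constant near $q$.
\item If $q_j\to q$ and $\tau(q_j)=\tau_0<\infty$, then $\tau(q)\le\tau_0$,
because $D$ is open. Here the $q_j$ are nonexceptional, so $\tau_0>0$.
\end{itemize}
It follows that $\tau$ is constant, possibly infinite, on each of the
finitely many components of the set of nonexceptional points. If
$\tau=\infty$ on an interval $J$, its rays give a flat map
$(0,\infty)\times J\to D\setminus Z$. This map is at most two-to-one,
since a point and a direction determine the starting point on $\Gamma$ and
the elapsed time. That contradicts the finite flat area of $D\setminus Z$.
With the second observation, we conclude that $\tau$ is bounded.

Given a sequence in $Y$, pass to a subsequence along which the starting
points of the rays and the times converge. Up to the limiting time, the
limiting ray stays in $\overline D$ as long as it exists. By Step 1 it
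exists at that time. So the subsequence converges in $B\setminus Z$, which
proves \eqref{eq:Y}.

\subsection*{Step 4. A punctured neighborhood of $p$ is a cylinder}
By Step 1, the horizontal leaves through $D\setminus(Z\cup Y)$ exist for
all time, and they stay in this set. Sliding is a local homeomorphism, so
the interior $\mathcal T$ of this set has the same property. By
\eqref{eq:Y} and Step 2, $\mathcal T$ contains a small circle about $p$.
Let $T$ be the component of $\mathcal T$ containing that circle. By
Lemma~\ref{lem:cylinder}, $T=(\R/\ell\Z)\times(0,b)$.

The closed leaves $C_y$ of $T$ are Jordan curves, and any two of them
bound an annulus in $T$. So the open discs $D_y\subset D$ that they bound
are nested. Replacing $(x,y)$ by $(-x,b-y)$ if necessary, we may assume
that $D_y$ increases with $y$. A horizontal leaf cannot cross $C_y$, so
$D_y\setminus Z\subset\mathcal T$.

A limit point of the curves $C_y$ as $y\to0$ lies in $D_{b/2}$ and in
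$\overline T\setminus T$. It is not in $\mathcal T$, so it is in $Z$. Thus
$U\to0$ and $m\to0$ uniformly as $y\to0$, and the $g$-length of $C_y$
tends to zero. The discs $\overline{D_y}$ therefore shrink to a single
point $p'$, and $\bigcup_yD_y=T\cup\{p'\}$. Some $D_y$ contains the chosen
circle, and hence contains $p$. Since $p\notin T$, we get $p'=p$. In
particular, $p$ is an isolated umbilic.

\subsection*{Step 5. The energy is bounded as $y\to0$}
Use the notation of Section~\ref{sec:energy}, with the reference frame of
$B$. The tangent of the regular Jordan curve $C_y$ has rotation index
$\pm1$, so $k=\pm2\pi/\ell$. By \eqref{eq:mean}, $\bar U'\to k$ as
$y\to0$. Since $\bar U>0$ and $\bar U\to0$, we have $k>0$ and
$\bar U=(k+o(1))y$.

Let $0<y_0<b/2$ and $x_1<x_2<x_1+\ell$. On $[y_0,b/2]$, choose solutions
$\xi_i$ of $\xi'=a(\xi,y)$ with $\xi_i(y_0)=x_i$. Maxima and minima of
solutions are solutions. So we may replace $\xi_2$ by
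$\min(\max(\xi_1,\xi_2),\xi_1+\ell)$ and assume that
$\xi_1\le\xi_2\le\xi_1+\ell$. The open region between the two curves then
projects injectively to $T$. By \eqref{eq:gauss} and Stokes' formula,
\[
 \Bigl|\int_{\xi_1}\omega_0-\int_{\xi_2}\omega_0\Bigr|
 \le\int_D|K|\,\theta_1\wedge\theta_2
 +\int_{C_{y_0}}|\omega_0|+\int_{C_{b/2}}|\omega_0|\le C .
\]
At height $b/2$, the oscillation of $v-R$ over an interval of length
$\ell$ is bounded. Lemma~\ref{lem:structure}(c) therefore gives
\[
 |(v-R)(x_2,y_0)-(v-R)(x_1,y_0)|\le C,
\]
with $C$ independent of $x_1,x_2,y_0$. The other family of characteristics
gives the same bound for $v+R$.

Thus $v$ and $R$ have uniformly bounded oscillation over one period. By
\eqref{eq:psi}, $\psi$ is bounded. Since $dR/dU\asymp1/U$, the oscillation
of $\log U$ on $C_y$ is bounded, and so $U\asymp\bar U\asymp y$. Put
\[
 A_1=\|\psi\|,\qquad A_2=\|w\|/y .
\]
As $\Pi''=a^2\asymp U^{-2}$, we obtain for small $y$
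\begin{equation}\label{eq:bounded}
 \cE\asymp A_1^2+A_2^2\le C .
\end{equation}

\subsection*{Step 6. The energy vanishes}
From \eqref{eq:asym}, $U\asymp y$ and $\av w=0$, we get
\[
 \av{P(U)-P(\bar U)}\asymp A_2^2/y,\qquad
 |\av{(P(U)-P(\bar U))w}|\le CA_2^2,
\]
\[
 \|\cJ S\|\le C\|S(U)-S(\bar U)\|\le Cy^{-\beta}A_2,\qquad
 \|\cJ U\|\le CyA_2,\qquad |\cV|/y\le CA_1A_2 .
\]
Insert these bounds in Lemma~\ref{lem:identities} and use
$\bar U'\to k>0$. For small $y$ and some $c_2>0$,
\[
 y\,\cE'\le-c_2A_2^2+Cy^{1-\beta}\cE,\qquad
 y\,(\cV/y)'=\cV'-\cV/y\ge\tfrac12A_1^2-CA_2^2 .
\]
Fix a sufficiently small $\delta>0$ and put $\cF=\cE-\delta\cV/y$. Then
$\cF\asymp\cE$. Since $\beta<1$, there is $\nu>0$ such that
\[
 y\,\cF'\le-\nu\cF\qquad\text{for small }y .
\]
So $y^\nu\cF$ is nonnegative and nonincreasing near $0$. By
\eqref{eq:bounded} it tends to $0$ as $y\to0$. Hence $\cF=0$, and $w=0$,
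for small $y$.

Lemma~\ref{lem:rotation} now shows that $X(T)$ is rotational, with the
horizontal leaves as parallels. By continuity the rotations fix $X(p)$ and
$N(p)$. So their axis is the normal line at $p$, and $u$ is radial. Since
$m/r$ is constant, \eqref{eq:m} gives $t-\lambda=(c_3+o(1))r^{\sigma-1}$
with $c_3\ne0$. Integrating
\[
 u'-u_\lambda'=\frac{tr}{\sqrt{1-t^2r^2}}
 -\frac{\lambda r}{\sqrt{1-\lambda^2r^2}}=(c_3+o(1))\,r^\sigma
\]
proves (ii). Finally, suppose that $u$ has continuous derivatives up to an
integer order at least $\sigma+1$. Then the first nonzero Taylor term of
$u-u_\lambda$ must be $c_0r^{\sigma+1}$. This is a polynomial only if
$\sigma+1$ is an even integer. \qed

\section{Closed surfaces: proof of Theorem \ref{thm:C}}

Let $p$ be the given umbilic and put $\lambda=t(p)$. By
Theorem~\ref{thm:B}, the interior of $\{t=\lambda\}$ is closed in $M$. If
it is nonempty, then $A=\lambda\,\mathrm{Id}$ on $M$. In that case $X$
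covers a round sphere and is therefore an embedding onto it. Assume from
now on that alternative (ii) holds at every point where $t=\lambda$.

Let $\mathcal C\subset M^*$ be the union of the closed horizontal leaves.
Continuing a chart around a closed horizontal leaf changes it by a
horizontal translation. So nearby leaves are closed too, and $\mathcal C$
is open. Let $T$ be the component of $\mathcal C$ containing a punctured
neighborhood of $p$. By Lemma~\ref{lem:cylinder}, $T$ is a cylinder. By
Theorem~\ref{thm:B} and Lemma~\ref{lem:rotation}, $X|_T$ is rotational,
$t$ is constant on each horizontal leaf of $T$, and $m/r$ is constant. In
particular, $m$ is bounded on $T$.

Let $q\in\overline T\setminus T$, and take $q_j\in T$ with $q_j\to q$.
Suppose that $q\in M^*$. The horizontal leaves through the $q_j$ have a
common period, and $t\equiv t(q_j)$ on them. So they lie in a fixed compact
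subset of $M^*$ and converge to a closed leaf through $q$. This gives
$q\in\mathcal C$ and hence $q\in T$, a contradiction. Thus $q$ is an
umbilic.

Consequently, $t(q)$ is an endpoint of the component $I_0$ of
$\{f(t)\ne t\}$ that contains $t(T)$. The function $\log m$ is monotone on
$I_0$. Since $f$ is locally Lipschitz, it diverges at each endpoint that
is a fixed point of $f$. It tends to $-\infty$ at $\lambda$, so it would
tend to $+\infty$ at a second such endpoint. As $m$ is bounded on $T$, we
conclude that $t(q)=\lambda$.

By Theorem~\ref{thm:B}, a punctured disc about $q$ lies in $\mathcal C$,
and hence in $T$. So $\overline T$ is open and equals $M$, and
$M\setminus T$ is finite. Since $T$ is an annulus, $M$ is a sphere and
$M\setminus T$ consists of two points. They are mapped to the axis,
because $m\to0$ there. This proves the first assertion.

A closed oriented surface of genus different from one carries no
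continuous line field, so it has an umbilic. Applying the first assertion
to $f$ or to $f^{-1}$ gives the second. \qed

\section{The cubic relation: proof of Theorem \ref{thm:A}}

At a point of $M$ farthest from the origin, $K>0$. Hence \eqref{eq:cubic}
forces $c>0$. Replacing $X$ by $X/\sqrt c$, we may assume that $c=1$. We
may also assume that $M$ is oriented. Indeed, otherwise the oriented case
would make $X$ injective on the orientation double cover, which is absurd.
Thus $X$ is an $f$-surface for $f(t)=t^3$. Its umbilics are the points
where $t\in\{0,1,-1\}$.

The next proposition was proved for $C^3$ surfaces in
\cite[Section 4]{Cheng}, using a bound for $|\nabla t|$. No such bound is
available here, and we argue differently.

\begin{proposition}\label{prop:umbilic}
There is a point of $M$ at which $|t|=1$.
\end{proposition}

\begin{proof}
Suppose not. Choose the orientation so that $t>0$ somewhere, and let
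$T\subset M^*$ be a component of $\{t>0\}$. If $T=M$, then $K>0$ and the
Gauss map is a covering. Then $M$ is a sphere without umbilics, which is
impossible. So $T$ is noncompact, $t=0$ on $\partial T\ne\emptyset$, and
$\max_M|t|<1$. Along any sequence that leaves all compact subsets of $T$,
we have $t\to0$. On $(0,1)$ we can take
\begin{gather*}
 m=\frac{\sqrt{1-t^2}}t,\qquad n=(1-t^2)^{-3/2},\qquad
 a=\frac{\sqrt3\,t^2}{(1-t^2)^2},\qquad S=\frac{t^3}{1-t^2},\\
 U=t+\frac1t,\qquad P=\int_0^t\frac{3s^2\,ds}{(1-s^2)^3},\qquad
 R=-\sqrt3\operatorname{artanh}t .
\end{gather*}
The terms of order $t$ in $aU+R$ cancel, so $aU+R=O(t^3)$. Hence there is
a constant $C_0>0$ such that
\begin{equation}\label{eq:cancel}
 aU+R\le C_0\,a\qquad\text{on }T .
\end{equation}

\emph{Vertical leaves of $T$ exist for all time.} Suppose not. The
vertical version of Lemma~\ref{lem:cone} gives a flat map into $T$ on
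\[
 \Delta=\{-\delta\le y<0,\ |x|\le\eta|y|\},
\]
with $t\to0$ at the vertex. Decrease $\delta$ so that $a\le\eta$ and
$U\ge C_0+1$ on $\Delta$. Fix a reference frame on $T$ and a branch of $v$
on $\Delta$.

From $z=(0,y_1)$, with $-\delta/2<y_1<0$, draw characteristics $\xi_1'=a$
and $\xi_2'=-a$ for $-\delta\le y\le y_1$. They stay in $\Delta$ and
satisfy $\xi_1\le0\le\xi_2$. A subscript $i$ will denote evaluation at
$(\xi_i(y),y)$. Put
\[
 W(y)=\int_{\xi_1(y)}^{\xi_2(y)}U(x,y)\,dx .
\]
By \eqref{eq:dv}, $d(U\,dx+v\,dy)=\omega_0(\partial_x)\,dx\wedge dy$.
Stokes' formula shows that $W$ is $C^1$ and
\[
 W'=-(aU)_1-(aU)_2+v_2-v_1-\int_{\xi_1}^{\xi_2}\omega_0(\partial_x)\,dx .
\]
Let $\Delta_y$ be the region between the two characteristics above height
$y$. Apply Lemma~\ref{lem:structure}(c) to $v-R$ on $\xi_1$ and to $v+R$ on
$\xi_2$, and subtract. With \eqref{eq:gauss}, this gives
\[
 v_2-v_1-\int_{\xi_1}^{\xi_2}\omega_0(\partial_x)\,dx
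 =2R(z)-R_1-R_2+\iint_{\Delta_y}S\,dx\,dy .
\]
Since $S>0$, inequality \eqref{eq:cancel} yields
$W'\ge-C_0(a_1+a_2)-2|R(z)|$. Set
\[
 \Lambda=\xi_2(-\delta)-\xi_1(-\delta)=\int_{-\delta}^{y_1}(a_1+a_2)\,dy .
\]
Integrating, and using $W(y_1)=0$, we find
\[
 (C_0+1)\Lambda\le W(-\delta)\le C_0\Lambda+2\delta|R(z)| .
\]
Thus $\Lambda\to0$ as $y_1\to0$. But $a$ has a positive minimum on the
compact set $\Delta\cap\{y\le-\delta/2\}$, so $\Lambda$ has a positive
lower bound. This is a contradiction.

\emph{Conclusion.} By the vertical version of Lemma~\ref{lem:cylinder},
$T=(0,b)\times(\R/\ell\Z)$. As $x\to0$, we have $t\to0$ uniformly in $y$.
Let $\bar P(x)$ be the mean of $P$ in $y$. It is positive, and it is
concave by \eqref{eq:wave} and $S>0$. Hence $\bar P(x)/x$ has a positive
lower bound on $(0,b/2)$. Since $P\le Ct^3$, there are points $(x_j,y_j)$
with $x_j\to0$ at which the values $t_j$ of $t$ satisfy
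\[
 t_j\to0,\qquad x_j\le Ct_j^3 .
\]
Move from $(x_j,y_j)$ in the direction of decreasing $x$ until $t$ first
equals $t_j/2$. On this arc $m\le1/t\le2/t_j$, so its $g$-length is at
most $2x_j/t_j\le2Ct_j^2$. Thus $t$ changes by $t_j/2$ over a distance
$O(t_j^2)$. This is impossible, because $t$ is $c^{1/2}$ on the compact
surface $M$.
\end{proof}

\subsection*{Identification of the surface}
Choose the orientation so that $t(p)=1$ at some point $p$. Since
$f'(1)=3$, Theorem~\ref{thm:C} applies. If $X$ is not the unit sphere, it
is a sphere of revolution on which $t>0$ is the principal curvature along
the parallels. Away from the poles, $t$ is $C^1$ and $m=\sqrt{|1-t^2|}/t$
is a constant multiple of $r$. Therefore
\[
 t^{-2}=1+(1-h)r^2
\]
for a constant $h\ne1$.

Choose coordinates with $X(p)=0$ and $N(p)=(0,0,1)$. Along the parallels,
$N$ rotates together with $X$, and $dN=-t\,dX$. So $N=t(-X_1,-X_2,\zeta)$
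for a function $\zeta$. The identities $|N|=1$ and $N\cdot dX=0$ give
\[
 \zeta^2=1-hr^2,\qquad r\,dr=\zeta\,dX_3 .
\]
Hence $\zeta\,(d\zeta+h\,dX_3)=0$. Since $K>0$, the function $\zeta$ does
not vanish on any open set. Thus $\zeta=1-hX_3$, and then
\[
 r^2=2X_3-hX_3^2 .
\]
So $X$ is a local diffeomorphism from the compact surface $M$ into a
component of this smooth quadric. It is therefore a covering, and the
component is compact. This means that $h>0$ and that the quadric is an
ellipsoid with $a_e=h^{-1/2}$ and $b_e=h^{-1}=a_e^2$. The ellipsoid is
simply connected, so $X$ is an embedding. Undoing the scaling gives
$b_e=a_e^2/\sqrt c$.

\subsection*{Sharpness}
The existence of $C^2$ counterexamples is due to Fern\'andez and Mira
\cite[Section 8]{FM}. We write out a rotational counterexample so that its
regularity can be read off. By scaling, it suffices to take $c=1$. Fix
$r_0>0$ and put
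\[
 q(r)=\bigl(\max\{r^{2/3}-r_0^{2/3},\,0\}\bigr)^{3/2},\qquad
 0\le r\le r_1:=(1+r_0^{2/3})^{3/2}.
\]
The radial graph with $u'=q/\sqrt{1-q^2}$ has principal curvatures $q'$
and $q/r$. Both vanish for $r\le r_0$. For $r_0<r<r_1$,
\[
 q'=\bigl(1-(r_0/r)^{2/3}\bigr)^{1/2},\qquad q/r=(q')^3 .
\]
So \eqref{eq:cubic} holds. The function $q'$ is $C^{0,1/2}$ across $r_0$,
so the graph is $C^{2,1/2}$ there. It is analytic elsewhere.

At $r_1$ we have $q=1$ and $q'>0$. Near $r_1$, parametrize the meridian by
its tangent angle $\phi$:
\[
 r=\bigl(r_0^{2/3}+\sin^{2/3}\phi\bigr)^{3/2},\qquad
 \frac{du}{d\phi}=\frac{\sin\phi}{q'(r)} .
\]
This curve is regular and analytic across $\phi=\pi/2$, and it is
symmetric in the horizontal line through that point. Hence the graph and
its mirror image form a closed convex $C^{2,1/2}$ surface satisfying
\eqref{eq:cubic}. It contains two flat discs, so it is not an ellipsoid.
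\qed

\end{document}
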